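# Editing to Bounded Expansion: Constant-Factor Approximations and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Structural rounding applies an algorithm for a sparse graph class to graphs that are only close to the class. It needs an editing algorithm that removes the noise. No such algorithm was known for classes of bounded expansion, or even for a single weak $r$-coloring number with $r\ge 2$.

We determine which of the three standard edit operations admit constant-factor approximations when the edited graph may lie in a larger class of bounded expansion. For *vertex deletion*, we give a $(2+\varepsilon)$-approximation for every class of bounded expansion. One deletion set bounds all weak coloring numbers at once, and the factor $2$ is optimal assuming the Unique Games Conjecture. For *edge contraction*, we give an $(8+\varepsilon)$-approximation. For *edge deletion*, the best ratio for the weak $r$-coloring number is $\Theta(r)$, and some fixed class of bounded expansion admits no constant ratio, unless $\mathrm P=\mathrm{NP}$. Finally, vertex deletion separates bounded expansion from nowhere denseness: some fixed nowhere dense class admits no constant ratio, whichever nowhere dense class is allowed as the target, unless $\mathrm P=\mathrm{NP}$.

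## 1 Introduction

Classes of bounded expansion include the planar graphs, all classes that exclude a minor or a topological minor, and all classes of bounded degree. Many hard problems have constant-factor approximations on them [10]. A small number of exceptional vertices or edges, however, can take a graph out of such a class.

Demaine et al. [7] proposed *structural rounding* to handle such graphs: edit the input into a tractable class, solve the problem there, and lift the solution. They gave editing algorithms for bounded degeneracy, treewidth, pathwidth and treedepth. For the weak coloring numbers $\mathrm{wcol}_r$, which characterize bounded expansion, they proved only lower bounds. Their open problems ask for approximation algorithms for these parameters, and for algorithms that edit by contracting edges. This paper gives both, and shows where constant ratios stop being possible.

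Fix an edit operation. An **$\alpha$-approximation from $\mathcal C$ into $\mathcal D$** is a polynomial-time algorithm that edits any input graph into $\mathcal D$, using at most $\alpha$ times the fewest edits that take it into $\mathcal C$. Some relaxation of the target is unavoidable, because it is NP-hard to decide whether $\mathrm{wcol}_3(G)\le t$ [13].

A **profile** is a sequence $\mathbf t=(t_1,t_2,\dots)$ of positive integers. We write
$$\mathcal C_{\mathbf t}=\{G:\mathrm{wcol}_r(G)\le t_r\text{ for all }r\}.$$
A class has bounded expansion exactly when it is contained in some $\mathcal C_{\mathbf t}$ [24]. Our algorithms are deterministic. They receive an $n$-vertex graph $G$, the numbers $t_1,\dots,t_n$, and $\varepsilon\in(0,1/2]$.

### 1.1 Our Results: Editing Algorithms

**Theorem 1.1 (Vertex deletion).** Vertex deletion has a $(2+\varepsilon)$-approximation from $\mathcal C_{\mathbf t}$ into $\mathcal C_{\mathbf t'}$, where $t'_r=(rt_r/\varepsilon)^{O(r^2)}$. Moreover, the deleted set $X$ satisfies
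$$|X|\le(2+\varepsilon)|Y|+\varepsilon|F|$$
for every vertex set $Y$ and edge set $F$ with $G-Y-F\in\mathcal C_{\mathbf t}$.

**Theorem 1.2 (Edge contraction).** Edge contraction has an $(8+\varepsilon)$-approximation from $\mathcal C_{\mathbf t}$ into $\mathcal C_{\mathbf t'}$, where $\mathbf t'$ depends only on $\mathbf t$ and $\varepsilon$.

In both theorems, neither the ratio nor the exponent of the running time depends on the class. For edge deletion, the ratio grows with the radius.

**Theorem 1.3 (Edge deletion).** Edge deletion, with arbitrary nonnegative weights, has a $(1+\varepsilon)r$-approximation from $\{G:\mathrm{wcol}_r(G)\le t\}$ into $\{G:\mathrm{wcol}_r(G)\le(rt/\varepsilon)^{O(r^2)}\}$.

### 1.2 Our Results: Hardness

The lower bounds of [7] require the target parameter to be met exactly. Ours allow it to be exceeded by any constant amount.

**Theorem 1.4 (Edge deletion).** Assume $\mathrm P\ne\mathrm{NP}$.

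1. For every $r\ge14$ there is a $t$ such that, for every $t'$, edge deletion has no $\frac{r-6}{8}$-approximation from $\{G:\mathrm{wcol}_r(G)\le t\}$ into $\{G:\mathrm{wcol}_r(G)\le t'\}$.
2. There is a class $\mathcal C$ of bounded expansion such that edge deletion has no constant-factor approximation from $\mathcal C$ into any class of bounded expansion. The same holds for weighted vertex deletion.

**Theorem 1.5 (Nowhere dense classes).** Let $\mathcal G$ be the nowhere dense class of graphs whose maximum degree is at most their girth. Unless $\mathrm P=\mathrm{NP}$, vertex deletion has no constant-factor approximation from $\mathcal G$ into any nowhere dense class.

| Classes | Edit operation | Algorithm | Lower bound |
|---|---|---|---|
| Bounded expansion | vertex deletion | $2+\varepsilon$ | $2-\varepsilon$ (UGC) |
| Bounded expansion | edge contraction | $8+\varepsilon$ | $2-\varepsilon$ (UGC) |
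| Bounded expansion | edge deletion | | every constant |
| Bounded $\mathrm{wcol}_r$ | edge deletion | $(1+\varepsilon)r$ | $(r-6)/8$ |
| Nowhere dense | vertex deletion | | every constant |

*Table 1. Approximation ratios. The bounds marked UGC are Proposition 6.1. The other lower bounds assume $\mathrm P\neq\mathrm{NP}$.*

### 1.3 Related Work

**Editing algorithms.** The case $r=1$ is editing to bounded degeneracy. Demaine et al. [7] gave constant bicriteria approximations for it, one of them by local ratio with weights proportional to degrees. Chandrasekaran, Chekuri and Kulkarni [6] obtained the ratio $2+\varepsilon$ for the closely related problem of reducing density, even with vertex weights. Theorem 1.1 attains this ratio for all radii simultaneously, and Theorem 1.4 shows that weights can then no longer be allowed.

Vertex deletion to bounded treewidth has constant-factor approximations whose ratios grow with the treewidth [11, 16, 23]. Editing by contraction has mostly been studied through parameterized algorithms and parameterized approximation [15, 18].

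**Weak coloring numbers.** These were introduced by Kierstead and Yang [20]. Dvořák [10] gave a greedy algorithm that approximates them through admissibility. Their relation to dense subdivisions is developed in [9, 13, 24]. Lemma 5.1 is a constructive combination of these arguments that also tracks the size of the subdivision.

**Hardness.** Guruswami and Lee [17] reduced hypergraph vertex cover to hitting copies of a fixed graph. They replace each vertex by a cloud and place sparse random copies on the clouds. Lemma 6.3 is a deterministic, high-girth version of their construction.

## 2 Techniques

### 2.1 Vertex Deletion

The obstructions to small $\mathrm{wcol}_r$ are dense graphs whose edges have been replaced by paths of length at most $r$. A solution must break most of these paths and may break each one anywhere. The direct local ratio argument therefore loses a factor of about $r$.

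We use only obstructions that have many more paths than the optimal solution has vertices. The paths have disjoint interiors, so the optimum must break almost all of them at an *end*. A path has two ends at every radius, which gives the ratio $2$. Once no large obstruction remains at radius $r$, all the small ones can be destroyed by deleting $O(\varepsilon\,\mathrm{OPT}/r^2)$ vertices. These costs have a convergent sum.

### 2.2 Edge Contraction

Contraction can make a graph denser, so we compare with a deletion problem. Deleting the large connected sets that the optimum contracts leaves a sparse graph. A linear program finds a deletion set that can be joined cheaply into few components, and a Steiner forest joins it. We then merge components that are close relative to their size. The exceptional vertices end up far apart, and each vertex reaches at most one of them.

### 2.3 Lower Bounds

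For edge deletion, the paths of an obstruction can encode hypergraph vertex cover. The difficulty is to keep the graph sparse at *every* radius in the yes case. We glue many copies of the instance along a hierarchy of coordinates. The two ends of each encoded path then vary independently, while for any other two nearby terminals, one determines the other.

## 3 Preliminaries

Graphs are finite and simple. For $F\subseteq E(G)$, the **blocks** of $F$ are the vertex sets of the components of $(V(G),F)$. They are the vertices of $G/F$.

### 3.1 Structural Graph Classes

Fix an ordering of $V(G)$. The set $\mathrm{WReach}_r[v]$ consists of the vertices $u$ for which some $v$–$u$ path of length at most $r$ has $u$ as its smallest vertex. It contains $v$. The number $\mathrm{wcol}_r(G)$ is the minimum over all orderings of $\max_v|\mathrm{WReach}_r[v]|$. It does not increase when we pass to a subgraph.

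A class is **nowhere dense** if for every $\ell$ there is a $q$ such that no member contains $K_q$, with every edge subdivided $\ell$ times, as a subgraph [21].

Since $\mathrm{wcol}_r(G)\le n$, radii above $n$ need no attention, and setting $t_r=n$ switches off the constraint at radius $r$. Thus Theorem 1.1 also covers a single radius. The time needed to compute a computable profile does not matter either. We run the computation of $t_r$ for $n$ steps and use the value $n$ if it has not finished. The values used are still bounded by a fixed profile.

**Lemma 3.1.** If every block of $F$ has at most $K$ vertices, then
$$\mathrm{wcol}_r(G)\le K\cdot\mathrm{wcol}_r(G/F)\qquad\text{and}\qquad\mathrm{wcol}_r(G/F)\le\mathrm{wcol}_{(r+1)K}(G).$$

*Proof.* Given an ordering of $G/F$, list the vertices of $G$ block by block. If $u\in\mathrm{WReach}_r[v]$, the same relation holds between their blocks. This gives the first inequality.

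Given an ordering of $G$, order the blocks by their smallest vertices. Suppose $Q'\in\mathrm{WReach}_r[Q]$. The blocks on a witnessing path form a connected set of at most $(r+1)K$ vertices, and its smallest vertex is $\min Q'$. Hence $\min Q'\in\mathrm{WReach}_{(r+1)K}[\min Q]$. ∎

### 3.2 Path Systems

An **$r$-system** $(T,\mathcal P)$ consists of a vertex set $T$ and a family $\mathcal P$ of paths of length between $1$ and $r$. Each path has its ends in $T$ and its interior outside $T$. The interiors are pairwise disjoint, and no two paths have the same pair of ends. We write $\deg_{\mathcal P}(v)$ for the number of paths that end at $v$.

**Lemma 3.2.** Every $r$-system in $G$ satisfies $|\mathcal P|\le\mathrm{wcol}_r(G)\,|T|$.

*Proof.* Take an optimal ordering. Map each path to the pair $(v,u)$, where $v$ is its larger end and $u$ is its smallest vertex. Then $u\in\mathrm{WReach}_r[v]$. The pair determines the path, because $u$ is either an interior vertex or the other end. ∎

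**Lemma 3.3.** Let $Y\subseteq V(G)$ and $F\subseteq E(G)$ satisfy $\mathrm{wcol}_r(G-Y-F)\le t$. Every $r$-system in $G$ satisfies
$$\sum_{v\in Y}\deg_{\mathcal P}(v)\ \ge\ |\mathcal P|-t|T|-|Y|-|F|.$$

*Proof.* By Lemma 3.2, at most $t|T|$ paths avoid $Y$ and $F$. At most $|Y|+|F|$ paths have an interior vertex in $Y$ or an edge in $F$. All other paths have an end in $Y$. ∎

## 4 Structural Rounding

Theorem 1.1 removes all three kinds of noise, provided that we may answer with vertex deletions. We illustrate the consequences with two problems. A set is **$\ell$-dominating** if every vertex is within distance $\ell$ of it.

**Corollary 4.1.** Fix a computable profile $\mathbf t$, an integer $\ell\geq1$ and $\varepsilon>0$. There is a constant $c$ with the following property. Suppose $(G-Y-F)/F'\in\mathcal C_{\mathbf t}$ for unknown sets $Y,F,F'$, and put
$$\Gamma=(2+\varepsilon)(|Y|+|F'|)+\varepsilon|F|.$$
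In polynomial time we can find an $\ell$-dominating set of $G$ of size at most $c\cdot\mathrm{OPT}+\Gamma$, and an independent set of size at least $(\mathrm{OPT}-\Gamma)/c$. Here $\mathrm{OPT}$ is the respective optimum in $G$.

*Proof.* Let $K=\lceil 5/\varepsilon\rceil+1$. Add to $Y$ all blocks of $F'$ with more than $K$ vertices. This adds at most $(1+1/K)|F'|$ vertices. By Lemma 3.1, we now have $G-Y-F\in\mathcal C_{K\mathbf t}$. Theorem 1.1 with accuracy $1/K$ gives a set $X$ with $|X|\le\Gamma$. Its proof also gives an ordering of $G-X$ in which every set $\mathrm{WReach}_{2\ell}[v]$ has size at most a constant $c$.

Greedy coloring along this ordering uses at most $c$ colors, and the largest color class is the required independent set.

For domination we use the rule of [2]. Output $X$ and, for each $v$ at distance more than $\ell$ from $X$, the smallest vertex $\mu(v)$ in the radius-$\ell$ ball around $v$. Suppose $u$ dominates $v$ in an optimal solution. Shortest paths from $u$ to $v$ and from $v$ to $\mu(v)$ stay in the ball, so $\mu(v)\in\mathrm{WReach}_{2\ell}[u]$. Hence there are at most $c\cdot\mathrm{OPT}$ distinct vertices $\mu(v)$. ∎

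## 5 Editing Algorithms

### 5.1 Finding a Small Core or a Large System

All three algorithms use the following subroutine. Put $W(r,d)=\big(3r(rd)^r\big)^r$.

**Lemma 5.1.** Given $G$ and integers $1\le r\le n$ and $d\ge1$, we can compute in polynomial time a set $Z\subseteq V(G)$, called the **core**, together with

1. an ordering that shows $\mathrm{wcol}_r(G-Z)\le W(r,d)$, and
2. if $Z\ne\emptyset$, an $r$-system in $G$ with $|T|\ge|Z|$ and $|\mathcal P|>d|T|$.

*Proof.* Let $D=3(rd)^r$, and start with $Z=V(G)$. A *fan* at $v\in Z$ is a family of paths of length at most $r$ from $v$ to $Z\setminus\{v\}$ that have interiors outside $Z$ and pairwise share only $v$. Compute an inclusion-maximal fan at each $v\in Z$ by repeated breadth-first search.

If the fan at some $v$ has fewer than $D$ paths, let $B(v)$ be the set of its vertices other than $v$, remove $v$ from $Z$, and repeat. Note that $|B(v)|\le r(D-1)$. When the process stops, every vertex of $Z$ has a fan with $D$ paths.

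*The ordering.* Order $V(G)\setminus Z$ in reverse order of removal. When $v$ was removed, the other remaining vertices were those of the final core and those smaller than $v$. By maximality of the fan, $B(v)$ therefore meets every path of length at most $r$ from $v$ to a smaller vertex.

Consequently, in $G-Z$ and for $1\le j\le r$,
$$\mathrm{WReach}_j[v]\subseteq\{v\}\cup\bigcup_{u\in B(v)\setminus Z}\mathrm{WReach}_{j-1}[u].$$
Induction gives $|\mathrm{WReach}_j[v]|\le(rD)^j$, which proves (1).

*The system.* Suppose $Z\neq\emptyset$, and let $T_0=Z$. For $i=0,\dots,r-1$, greedily compute an inclusion-maximal $r$-system $(T_i,\mathcal P_i)$. If $|\mathcal P_i|>d|T_i|$, output it. Otherwise obtain $T_{i+1}$ by adding the interior vertices of $\mathcal P_i$ to $T_i$. Then $|T_{i+1}|\le rd|T_i|$.

Suppose that nothing is output. For a path $P$ in the fan at $v\in Z$, let $P_i$ be its initial segment up to the first vertex of $T_i\setminus\{v\}$. The lengths of $P_0,\dots,P_r$ are nonincreasing and lie in $\{1,\dots,r\}$, so $P_i=P_{i+1}$ for some $i<r$. The interior of this $P_i$ avoids $T_{i+1}$. By maximality, $\mathcal P_i$ contains a path with the same ends as $P_i$. Charge $P$ to that path.

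Paths of the same fan share only $v$, so each member of $\mathcal P_i$ is charged at most once from each end. Hence
$$D|Z|\le2\sum_{i<r}|\mathcal P_i|\le2d\sum_{i<r}(rd)^i|Z|\le2(rd)^r|Z|,$$
a contradiction. ∎

### 5.2 Vertex Deletion: $(2+\varepsilon)$-Approximation

Put $\eta=\varepsilon/12$ and $d_r=\lceil r^2t_r/\eta^2\rceil$. We run the following local ratio procedure [4] for every $k\in\{0,\dots,n+|E(G)|\}$ and return the smallest output.

> **Algorithm 1.** Give every vertex weight $1$. Let $X_0$ always denote the set of vertices of weight $0$.
>
> 1. For each $r\le n$, apply Lemma 5.1 to $G-X_0$ with parameters $r$ and $d_r$. Let $Z_r$ be the core.
> 2. If $|Z_r|\le\eta k/r^2$ for every $r$, output $X=X_0\cup Z_1\cup\dots\cup Z_n$.
> 3. Otherwise choose $r$ with $|Z_r|>\eta k/r^2$, and let $(T,\mathcal P)$ be its system. Subtract $\lambda\deg_{\mathcal P}(v)$ from the weight of each $v$, with $\lambda$ as large as possible so that the weights stay nonnegative. Return to step 1.

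*Proof of Theorem 1.1.* Each execution of step 3 adds a vertex to $X_0$, so the running time is polynomial. For every $k$, the output satisfies
$$\mathrm{wcol}_r(G-X)\le W(r,d_r)=(rt_r/\varepsilon)^{O(r^2)}.$$

Let $G-Y-F\in\mathcal C_{\mathbf t}$, and consider the run with $k=|Y|+|F|$. A system used in step 3 has $|\mathcal P|>d_r|T|$ and $|T|>\eta k/r^2$. Therefore
$$t_r|T|\le\eta|\mathcal P|\qquad\text{and}\qquad k\le\eta|\mathcal P|.$$
By Lemma 3.3, the step subtracts at least $(1-2\eta)\lambda|\mathcal P|$ from $Y$. It subtracts $2\lambda|\mathcal P|$ in total.

Over the whole run, $Y$ loses weight at most $|Y|$, while the total loss is at least $|X_0|$. So $|X_0|\le2|Y|/(1-2\eta)$, and
$$|X|\le\frac{2|Y|}{1-2\eta}+\sum_{r\ge1}\frac{\eta k}{r^2}\le\Big(2+\frac\varepsilon2\Big)|Y|+\frac\varepsilon6\big(|Y|+|F|\big).\qquad∎$$

### 5.3 Edge Contraction: $(8+\varepsilon)$-Approximation

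Put $\eta=1/\lceil200/\varepsilon\rceil$ and, for $r\le n$,
$$K_r=r^3/\eta^2,\qquad d_r=2K_rt_r/\eta,\qquad h_r=(2r/\eta)^2.$$
Write $\partial S$ for the set of edges with exactly one end in $S$.

**The relaxation.** For an integer $k\ge0$, consider variables $x_e,y^r_v,z^r_v\in[0,1]$ and the following constraints, for all $r\le n$:
$$\sum_e x_e\le k,\qquad\sum_v z^r_v\le k/K_r,\tag{1}$$
$$x(\partial S)+z^r(S)\ge y^r_v\quad\text{for all }v\in S\subseteq V(G),\tag{2}$$
$$\sum_v\deg_{\mathcal P}(v)\,y^r_v\ge(1-2\eta)|\mathcal P|.\tag{3}$$
Constraint (3) ranges over the $r$-systems with $|T|\ge k/K_r$ and $|\mathcal P|>d_r|T|$.

**Lemma 5.2.** If $G/F^*\in\mathcal C_{\mathbf t}$ and $|F^*|\le k$, then (1)–(3) are feasible.

*Proof.* Let $Y_r$ be the union of the blocks of $F^*$ that have more than $K_r$ vertices. There are at most $k/K_r$ such blocks, and $|Y_r|\le2k$. Let $x$ and $y^r$ be the indicator vectors of $F^*$ and $Y_r$, and let $z^r$ mark one vertex in each of these blocks. Then (1) holds.

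For (2), the block of a vertex $v\in Y_r\cap S$ either lies in $S$ or contains an edge of $F^*\cap\partial S$.

For (3), Lemma 3.1 gives $\mathrm{wcol}_r(G-Y_r)\le K_rt_r$. The systems in (3) satisfy $K_rt_r|T|\le\eta|\mathcal P|$ and $2k\le\eta|\mathcal P|$. So (3) follows from Lemma 3.3. ∎

We do not solve this linear program exactly. Given a point, define
$$A_r=\{v:y^r_v\ge\tfrac12-\eta\},$$
and let $Z_r$ be the core of $G-A_r$ with parameters $r$ and $d_r$. Call the point **acceptable** if it lies in the unit cube, satisfies (1) and (2), and has $|Z_r|\le k/K_r$ for every $r$.

If a point is not acceptable, we can find a violated constraint in polynomial time. For (2), join every vertex $u$ to a new sink by an edge of capacity $z^r_u$, and compute a minimum cut between $v$ and the sink. If $|Z_r|>k/K_r$, then the system from Lemma 5.1 violates (3), because all its vertices have $y^r_v<\frac12-\eta$.

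The ellipsoid method [14] therefore finds an acceptable point, or concludes that (1)–(3) are infeasible, in polynomial time. Fix the smallest $k$ for which it finds an acceptable point. By Lemma 5.2, $k\le\mathrm{OPT}$. With $X_r=A_r\cup Z_r$, we have
$$\mathrm{wcol}_r(G-X_r)\le W(r,d_r).\tag{4}$$

**First phase.** We gather every $X_r$ into few blocks.

**Lemma 5.3.** In polynomial time we can find $F_1\subseteq E(G)$ with $|F_1|\le8k/(1-4\eta)$ such that each $X_r$ meets at most $2\eta k/r^3$ blocks of $F_1$.

*Proof.* Let $\delta=\frac14-\eta$. Call two vertices equivalent if $x(\partial S)\ge\delta$ for every set $S$ that separates them. This is an equivalence relation, and minimum cut computations find its classes.

The vector $x/\delta$ gives value at least $1$ to every cut that splits a class. The primal-dual algorithm for Steiner forest [1, 12] connects every class using at most twice the total value of any such vector. Let $F_1$ be its output. Then $|F_1|\le2k/\delta$.

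Suppose $A_r$ contains $q\ge1$ pairwise inequivalent vertices. Start with the partition $\{V(G)\}$. While a part contains two of these vertices, split it along a cut of $G$ that separates them and has value less than $\delta$. After $q-1$ splits we have parts $S_1,\dots,S_q$, each containing one of the vertices, with $\sum_ix(\partial S_i)\le2q\delta$. Summing (2) over the parts gives
$$q\big(\tfrac12-\eta\big)\le2q\delta+k/K_r.$$
Thus $q\le k/(\eta K_r)=\eta k/r^3$. Also $|Z_r|\le k/K_r\le\eta k/r^3$. ∎

**Second phase.** Give each vertex of $G/F_1$ a weight: the size of its block, plus a bonus of $h_r$ for every $r$ such that the block meets $X_r$. Apply the following rule for as long as possible.

> If two distinct vertices at distance $\ell$ both have weight at least $(\ell/\eta)^2$, contract a shortest path between them. The new vertex gets the total weight of the path.

**Lemma 5.4.** The second phase contracts at most $128\eta k$ edges.

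*Proof.* Let $\Phi$ be the sum of the square roots of all weights that are at least $2$. By Lemma 5.3, the square roots of the bonuses sum to at most
$$\sum_r\frac{2r}{\eta}\cdot\frac{2\eta k}{r^3}\le7k.$$
In particular, at most $7k$ singleton blocks receive a bonus. The other blocks of weight at least $2$ have total size at most $2|F_1|\le18k$. By subadditivity of the square root, initially $\Phi\le32k$.

Consider a contraction of a path of length $\ell$ whose ends have weights $a\le b$. Merging the ends lowers $\Phi$ by
$$\sqrt a+\sqrt b-\sqrt{a+b}\ge(2-\sqrt2)\sqrt a\ge\frac{\ell}{2\eta}.$$
Adding an interior vertex of weight at least $2$ does not raise $\Phi$. Adding one of weight $1$ raises it by at most $1$. So $\Phi$ drops by at least $\ell/(2\eta)-\ell\ge\ell/(4\eta)$. The total length contracted is therefore at most $4\eta\cdot32k$. ∎

*Proof of Theorem 1.2.* The two phases contract at most
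$$\frac{8k}{1-4\eta}+128\eta k\le(8+\varepsilon)k$$
edges. Let $H$ be the resulting graph. Fix $r$, and put $\rho=(r+1)(2r/\eta)^2$. If $\rho>n$, then $\mathrm{wcol}_r(H)\le n<\rho$. So assume $\rho\le n$.

Call a vertex of $H$ *heavy* if its weight is at least $h_r$, and *light* otherwise. The block of a light vertex has fewer than $h_r$ vertices. It also avoids $X_\rho$, because $h_\rho\ge h_r$. By Lemma 3.1 and (4), the light vertices induce a graph whose weak $r$-coloring number is at most $W(\rho,d_\rho)$.

Take an ordering that witnesses this, and put the heavy vertices in front. The rule of the second phase no longer applies, so heavy vertices are at pairwise distance more than $2r$. Each vertex is therefore within distance $r$ of at most one heavy vertex. A path whose smallest vertex is light contains no heavy vertex. Hence
$$\mathrm{wcol}_r(H)\le1+W(\rho,d_\rho),$$
which depends only on $r$, $\varepsilon$ and $t_\rho$. ∎

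### 5.4 Edge Deletion: $(1+\varepsilon)r$-Approximation

*Proof of Theorem 1.3.* Let $d=\lceil2t/\varepsilon\rceil$. Delete all edges of weight $0$, and apply Lemma 5.1. If the core is empty, stop; the current graph has $\mathrm{wcol}_r\le W(r,d)$. Otherwise subtract the same amount from all edges of the system until one of them reaches weight $0$, and repeat.

The system has at most $r|\mathcal P|$ edges. By Lemma 3.2, an optimal solution contains at least $|\mathcal P|-t|T|\ge(1-\varepsilon/2)|\mathcal P|$ of them. The total weight subtracted is therefore at most $r\,\mathrm{OPT}/(1-\varepsilon/2)\le(1+\varepsilon)r\,\mathrm{OPT}$. This bounds the original weight of the deleted edges. ∎

## 6 Editing Hardness Results

### 6.1 The Factor 2

Vertex cover has no $(2-\varepsilon)$-approximation assuming the Unique Games Conjecture [19]. A recent preprint [22] obtains the same conclusion from $\mathrm P\ne\mathrm{NP}$. We write $\mathrm{vc}(H)$ for the minimum size of a vertex cover of a graph or hypergraph $H$.

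**Proposition 6.1.** Let $\mathcal D$ have bounded expansion. Suppose there is an $\alpha$-approximation into $\mathcal D$, either from the edgeless graphs by vertex deletion or from the stars by contraction. Then vertex cover has an $(\alpha+\varepsilon)$-approximation for every $\varepsilon>0$.

*Proof.* Given a graph $H$, form $G$ by replacing each vertex with $m$ independent copies and each edge with a complete bipartite graph. Deleting $m\cdot\mathrm{vc}(H)$ vertices makes $G$ edgeless.

The graphs in $\mathcal D$ exclude some $K_{s,s}$ as a subgraph. If $G-X$ has no $K_{s,s}$, then the vertices with more than $m-s$ copies in $X$ cover $H$. This cover has size at most $|X|/(m-s)$. Taking $m$ large proves the first case.

For contraction, add a universal vertex to $G$. Then $m\cdot\mathrm{vc}(H)$ contractions produce a star. Given $F$ with $G/F\in\mathcal D$, let $X$ be the union of its blocks with more than $K$ vertices. Then $|X|\le(1+1/K)|F|$. By Lemma 3.1, $G-X$ has no $K_{s,s}$ for some $s=s(K,\mathcal D)$. Take $K$ large, and then $m$ large. ∎

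### 6.2 Hypergraph Vertex Cover with Large Girth

**Theorem 6.2** ([8]; for the degree bound see [17, Section 2])**.** For every $L\ge3$ there is a $\Delta$ such that, given an $L$-uniform hypergraph $H$ of maximum degree at most $\Delta$ and a number $k$, it is NP-hard to distinguish $\mathrm{vc}(H)\le k$ from $\mathrm{vc}(H)>(L-2)k$.

The **girth** of a hypergraph is half the girth of its incidence graph. In the next lemma it is essential that $d$ does not depend on $g$.

**Lemma 6.3.** For all $L,\Delta,p$ there is a $d$ such that for every $g$ there is an $m$ with the following property. Given an $L$-uniform hypergraph $H$ of maximum degree at most $\Delta$, we can construct in polynomial time a hypergraph $H'$ on $V(H)\times[m]$ such that

1. each hyperedge of $H'$ consists of $p$ copies of every vertex of some hyperedge of $H$,
2. $H'$ has maximum degree at most $d$ and girth greater than $g$, and
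3. $\frac m2\,\mathrm{vc}(H)\le\mathrm{vc}(H')\le m\cdot\mathrm{vc}(H)$.

*Proof.* Put $s=pL$, $q=L\Delta$, $\lambda=8s2^s$ and $d=(q\lambda s)^2$. A *box* is a set $A_1\times\dots\times A_s\subseteq[m]^s$ with $|A_i|\ge m/2$ for all $i$.

We first construct a gadget of constant size. For each of $q$ colors, draw $\lambda m$ independent uniform tuples from $[m]^s$. A fixed box receives at least $8sm$ tuples of a fixed color in expectation. By the Chernoff bound, it receives at most $4sm$ with probability at most $e^{-sm}$. There are at most $2^{sm}$ boxes. So with probability $1-o(1)$ as $m\to\infty$, every box has more than $4sm$ tuples of every color.

View the tuples as hyperedges on $[m]$, and discard two kinds of tuples.

- *Tuples that repeat an entry or lie on a cycle of length at most $g$.* Their expected number is bounded independently of $m$.
- *Tuples with an entry whose value occurs more than $d$ times.* By Markov's inequality, a given entry has this property with probability at most $q\lambda s/d$. There are $q\lambda sm$ entries, so the expected number of these tuples is at most $m$.

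For large $m$, with positive probability the box property holds and at most $3m$ tuples are discarded. Fix such an outcome. It has maximum degree at most $d$ and girth greater than $g$, and every box still contains a tuple of every color.

Now color the hyperedges of $H$ greedily with $q$ colors, so that intersecting hyperedges get different colors. For each hyperedge $e$, fix a list $v_1,\dots,v_s$ that contains each vertex of $e$ exactly $p$ times. For each gadget tuple $(i_1,\dots,i_s)$ of the color of $e$, put $\{(v_1,i_1),\dots,(v_s,i_s)\}$ into $H'$. This gives (1) and the upper bound in (3).

Projection to $[m]$ maps the incidence graph of $H'$ to that of the gadget. It is injective on every neighborhood, because tuples have distinct entries and the coloring is proper. This gives (2).

Finally, let $X$ cover $H'$. By the box property, every hyperedge of $H$ has a vertex with more than $m/2$ copies in $X$. These vertices cover $H$, which gives the lower bound in (3). ∎

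Both reductions below use the girth in the same way. Represent the vertices of $H'$ by pairwise disjoint objects, each a single vertex or a single edge. Take a forest $Q_e$ for each hyperedge $e$, and suppose that two of these forests intersect only in the objects of their common vertices.

**Observation 6.4.** The union of the forests $Q_e$ has girth greater than $g$.

*Proof.* A cycle of length at most $g$ lies in at most $g$ of the forests. The corresponding hyperedges have an acyclic incidence graph. So these forests can be listed in such a way that each meets the earlier ones in at most one object. Gluing two forests along one vertex or one edge yields a forest. ∎

### 6.3 Edge Deletion: $\Omega(r)$-Inapproximability

**Reduction strategy.** We turn each hyperedge into a path that must be cut. We then glue copies of the instance so that the copies of each path form subdivided complete bipartite graphs.

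Fix $L\ge3$. Let $\Delta$ come from Theorem 6.2, and let $d$ come from Lemma 6.3 with $p=1$. Define
$$\mathcal C_L=\{G:\mathrm{wcol}_j(G)\le j(d+2)^j\text{ for all }j\ge1\}.$$
Given a target $t'$, put $M=4dt'$ and $g=M+2L+1$. Apply Lemma 6.3 to the input $H$ to obtain $H'$.

**The base graph.** The graph $J$ has an edge $u^-u^+$ for each vertex $u$ of $H'$. For each hyperedge $e=\{u_1,\dots,u_L\}$, it has two new *terminals* $a_e,b_e$ and the path
$$P_e=a_e\,u_1^-u_1^+\,u_2^-u_2^+\cdots u_L^-u_L^+\,b_e$$
of length $2L+1$. The maximum degree of $J$ is at most $d+1$. By Observation 6.4, its girth exceeds $g$.

Color the hyperedges of $H'$ so that terminals of distinct hyperedges of the same color are at distance more than $M$ in $J$. Since the degree is bounded, greedy coloring uses a constant number of colors $1,\dots,\kappa$.

**Gluing the copies.** Take a copy $J_\sigma$ of $J$ for every $\sigma\in[M]^{2\kappa}$. Their number $N=M^{2\kappa}$ is a constant. For each hyperedge $e$ of color $c$:

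- identify the copies of $a_e$ whose indices agree on coordinates $1,\dots,2c-2$ and $2c-1$;
- identify the copies of $b_e$ whose indices agree on coordinates $1,\dots,2c-2$ and $2c$.

Call the result $G$. No edges are identified, because every edge has a non-terminal end. Let $\pi:G\to J$ be the natural projection.

A terminal *carries* the coordinates listed in its rule, and a non-terminal carries all coordinates. Adjacent vertices agree on every coordinate that both carry.

**Lemma 6.5 (Completeness).** Deleting $N\cdot\mathrm{vc}(H')$ edges takes $G$ into $\mathcal C_L$.

*Proof.* For each $u$ in a minimum vertex cover of $H'$, delete $u^-u^+$ from $J$ and from every copy. Call the results $J^*$ and $G^*$.

An $a_e$–$b_e$ path in $J^*$ differs from $P_e$, so the union of the two paths contains a cycle of $J$. The path thus has length greater than $g-(2L+1)=M$. It follows that *any two distinct terminals of the same color are at distance more than $M$ in $J^*$*.

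Order $G^*$ with the terminals first, by increasing color, and the non-terminals last. Fix $v$ and $j$. If $w\in\mathrm{WReach}_j[v]$, then $\pi(w)$ is within distance $j$ of $\pi(v)$, which leaves at most $(d+2)^j$ choices. It remains to show that each choice of $\pi(w)$ allows at most $j$ vertices $w$. Let $P$ be a witnessing path from $v$ to $w$.

If $w$ is a non-terminal, then $P$ has no terminal. It stays in one copy, so $v$ and $\pi(w)$ determine $w$.

Suppose $w$ is a terminal of color $c$. All terminals on $P$ have color at least $c$, so all vertices of $P$ carry coordinates $1,\dots,2c-2$. Hence $v$ determines all coordinates of $w$ except the last. This leaves at most $M$ choices, which suffices when $j>M$.

If $j\le M$, then every terminal of color $c$ on $P$ projects to $\pi(w)$. Terminals of larger color carry both $2c-1$ and $2c$. So all vertices of $P$ also carry the last coordinate of $w$, and $w$ is determined. ∎

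**Lemma 6.6 (Soundness).** Suppose every $(2L+1)$-system in $G-S$ satisfies $|\mathcal P|\le t'|T|$. Then $|S|\ge\frac N2\,\mathrm{vc}(H')$.

*Proof.* Fix a hyperedge $e$ of color $c$, and fix all coordinates except $2c-1$ and $2c$. The $M^2$ corresponding copies of $P_e$ form a subdivision of $K_{M,M}$. At most $2Mt'$ of them avoid $S$, a fraction of $1/(2d)$.

The hypergraph $H'$ has at most $d\cdot\mathrm{vc}(H')$ hyperedges. So in total, at most $\frac N2\mathrm{vc}(H')$ copies of the paths $P_e$ avoid $S$.

From each copy $J_\sigma$ we build a vertex cover of $H'$:

- For a deleted edge $u^-u^+$, take $u$.
- Any other deleted edge lies on a single path $P_e$; take a vertex of $e$.
- For each path $P_e$ that avoids $S$, take a vertex of $e$.

Summing over the copies gives $N\cdot\mathrm{vc}(H')\le|S|+\frac N2\mathrm{vc}(H')$. ∎

*Proof of Theorem 1.4.* For (1), take $L=\lfloor(r-1)/2\rfloor$ and $t=r(d+2)^r$. Let $S$ be the output of an $\alpha$-approximation on $G$. Lemmas 3.2, 6.3, 6.5 and 6.6 give
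$$\tfrac14Nm\cdot\mathrm{vc}(H)\le|S|\le\alpha Nm\cdot\mathrm{vc}(H).\tag{5}$$
If $4\alpha\le L-2$, this decides the problem of Theorem 6.2. Finally, $(L-2)/4\ge(r-6)/8$.

For (2), let $\mathcal C$ consist of all graphs obtained as follows. Choose $L\ge3$ and a graph $G_0\in\mathcal C_L$. Replace each edge by a path of length $L$, and attach any number of pendant paths to the original vertices.

To bound $\mathrm{wcol}_j$, put the original vertices first, in an optimal order for $G_0$. A vertex weakly $j$-reaches at most $2j+1$ new vertices. It weakly $j$-reaches at most $2\,\mathrm{wcol}_j(G_0)$ original vertices, and at most two if $L>j$. Only finitely many $L$ satisfy $L\le j$, so $\mathcal C$ has bounded expansion.

Now let $\mathcal D$ have bounded expansion, and let $\alpha$ be a constant. Choose $L\ge4\alpha+2$, and let $t'$ bound $\mathrm{wcol}_{L(2L+1)}$ on $\mathcal D$. Construct $G$, and replace each edge by a path of length $L$.

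By Lemma 6.5, deleting at most $Nm\cdot\mathrm{vc}(H)$ edges takes this graph into $\mathcal C$. Conversely, given a deletion set that takes it into $\mathcal D$, let $S$ be the set of edges of $G$ whose paths are broken. By Lemma 3.2, $S$ satisfies the hypothesis of Lemma 6.6. So an $\alpha$-approximation again yields (5).

For weighted vertex deletion, use the same graph. Give the subdivision vertices weight $1$, and give the original vertices weight larger than $\alpha Nm|V(H)|$. ∎

### 6.4 Nowhere Dense Classes: No Constant Factor for Vertex Deletion

The class $\mathcal G$ is nowhere dense. Indeed, $K_q$ with every edge subdivided $\ell$ times has a vertex of degree $q-1$ and a cycle of length $3(\ell+1)$.

**Reduction strategy.** We place on each hyperedge a subdivided clique that the target class forbids. Deleting a vertex cover leaves a graph of large girth. This graph may still contain large dense subdivisions, which is why the argument of Section 5.2 does not apply.

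*Proof of Theorem 1.5.* Let $\mathcal D$ be nowhere dense, and let $\alpha\ge1$ be a constant. Choose $L\ge2\alpha+2$. Choose $q\ge3$ so that no member of $\mathcal D$ contains the graph $Q$ obtained by subdividing every edge of $K_q$ exactly $L$ times. Given an instance $H$ of Theorem 6.2, apply Lemma 6.3 with $p=\binom q2$ and $g=\max(q,2d)$.

Build $G$ from $V(H')$ by placing one copy of $Q$ on each hyperedge $e'$ of $H'$. The $q$ branch vertices of the copy are new. Its $pL$ subdivision vertices are the vertices of $e'$. We arrange them so that each subdivided edge contains one copy of every vertex of the underlying hyperedge of $H$.

Delete all $m$ copies of every vertex in a minimum vertex cover of $H$. This breaks every subdivided edge, so each copy of $Q$ becomes a forest. By Observation 6.4, the remaining graph has girth greater than $g$. Its maximum degree is at most $\max(q-1,2d)\le g$, so it belongs to $\mathcal G$.

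Conversely, if $G-X\in\mathcal D$, then $X$ meets every copy of $Q$. Replace each branch vertex in $X$ by a subdivision vertex of the same copy. The result is a vertex cover of $H'$. The output $X$ of an $\alpha$-approximation therefore satisfies
$$\tfrac m2\,\mathrm{vc}(H)\le|X|\le\alpha m\cdot\mathrm{vc}(H).$$
Since $2\alpha\le L-2$, this decides the problem of Theorem 6.2. ∎

## 7 Open Problems

1. **The ratio for contraction.** It lies between $2$ and $8$. What is its exact value?
2. **Smaller target classes.** Our target classes have bounded expansion, but they need not exclude a minor or have polynomial expansion when the source class does. In particular, we do not settle the question of [7] about editing to $H$-minor-free graphs. Is there a constant-factor approximation for edge deletion to planar graphs, or for contraction to bounded treewidth?
3. **The loss in the parameter.** How far can the exponent $O(r^2)$ in Theorem 1.1 be reduced? Even with no edits, this involves the approximability of weak coloring numbers [5, 10].

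## References

[1] A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.*, 1995.

[2] S. A. Amiri, P. Ossona de Mendez, R. Rabinovich, S. Siebertz. Distributed domination on graph classes of bounded expansion. SPAA 2018.

[3] N. Bansal, D. Reichman, S. W. Umboh. LP-based robust algorithms for noisy minor-free and bounded treewidth graphs. SODA 2017.

[4] R. Bar-Yehuda, K. Bendel, A. Freund, D. Rawitz. Local ratio: a unified framework for approximation algorithms. *ACM Comput. Surv.*, 2004.

[5] M. Breen-McKay, B. Lavallee, B. D. Sullivan. Hardness of the generalized coloring numbers. arXiv:2112.10562.

[6] K. Chandrasekaran, C. Chekuri, S. Kulkarni. On deleting vertices to reduce density in graphs and supermodular functions. arXiv:2503.08828.

[7] E. D. Demaine, T. D. Goodrich, K. Kloster, B. Lavallee, Q. C. Liu, B. D. Sullivan, A. Vakilian, A. van der Poel. Structural rounding: approximation algorithms for graphs near an algorithmically tractable class. arXiv:1806.02771.

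[8] I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.

[9] Z. Dvořák. On forbidden subdivision characterizations of graph classes. *European J. Combin.*, 2008.

[10] Z. Dvořák. Constant-factor approximation of the domination number in sparse graphs. *European J. Combin.*, 2013.

[11] F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. FOCS 2012.

[12] M. X. Goemans, D. P. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.*, 1995.

[13] M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, K. Stavropoulos. Colouring and covering nowhere dense graphs. arXiv:1602.05926.

[14] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

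[15] S. Gunda, P. Jain, D. Lokshtanov, S. Saurabh, P. Tale. On the parameterized approximability of contraction to classes of chordal graphs. arXiv:2006.10364.

[16] A. Gupta, E. Lee, J. Li, P. Manurangsi, M. Włodarczyk. Losing treewidth by separating subsets. SODA 2019.

[17] V. Guruswami, E. Lee. Inapproximability of $H$-transversal/packing. *SIAM J. Discrete Math.*, 2017. arXiv:1506.06302.

[18] P. Heggernes, P. van 't Hof, B. Lévêque, D. Lokshtanov, C. Paul. Contracting graphs to paths and trees. *Algorithmica*, 2014.

[19] S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. Syst. Sci.*, 2008.

[20] H. A. Kierstead, D. Yang. Orderings on graphs and game coloring number. *Order*, 2003.

[21] J. Nešetřil, P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms*. Springer, 2012.

[22] OpenAI. The factor-two hardness threshold for vertex cover. Preprint, github.com/openai/math, 2026.

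[23] M. Włodarczyk. Losing treewidth in the presence of weights. SODA 2025.

[24] X. Zhu. Colouring graphs with bounded generalized colouring number. *Discrete Math.*, 2009.
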